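# Anyons on cylinders of any radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study anyons in the lowest Landau level on an infinite cylinder. In a limit of vanishing radius this system is known to have the spectrum of the Sutherland model. We prove that at any radius $R$ and magnetic length $\ell$, corresponding levels of the two $N$-particle systems differ by at most $CN e^{-c\ell^2/R^2}$, where the constants depend only on the statistics. More generally, a smooth confining potential along the axis has the spectrum of a classical lattice gas with fractional exclusion, level by level, up to an error per particle that is bounded uniformly in $R$. We also show that the analytically continued Sutherland eigenfunctions form a Riesz basis of the anyon Hilbert space. Explicit states show that the form of the error in the Sutherland spectrum is optimal.

## 1 Introduction and summary

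In the lowest Landau level the two coordinates of a particle are canonically conjugate, so anyons [2] in a strong magnetic field should have a one-dimensional description. In the plane this is the Calogero model [3,4], and a kernel relating the wave functions of the two systems is known [5]. The cylinder was studied by Westerberg and Hansson [1], who considered the Hamiltonian
$$H_e=\frac1{2\ell^2}\sum_{j=1}^N X_j^2 ,\tag{1}$$
where $X_j$ is the guiding center coordinate along the axis. They sent $R$ and $\ell$ to zero at fixed $a=\ell^2/R$, and found that $H_e$ then has the spectrum of the Sutherland model [6]. They found no correspondence away from this limit, and left the relation between the wave functions open.

The thin cylinder has since become a standard tool in quantum Hall theory [7,8]. Azuma and Iso showed that the Laughlin state reduces to the Sutherland ground state at infinite field [9], and Bernevig and Haldane expressed quantum Hall states as Jack polynomials [10]. The spectrum in a parabolic well has been studied numerically and in the thin limit [11]. The obstacle at finite radius is that the Jack polynomials are not orthogonal in the physical scalar product, which is a two-dimensional Coulomb gas integral. For Laughlin-type states on sufficiently thin cylinders, the norms of individual states are controlled in [12,13]. In the plane, the lowest energy of such states in a potential is known to leading order in $N$ [14]. We know of no earlier estimate of the whole spectrum at finite radius.

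The aim of this paper is to remove the limit. Let $\nu=\theta/\pi>0$ be the power with which the wave functions vanish when two particles meet. Integer $\nu$ gives the Laughlin state at filling $1/\nu$ and its quasiholes. Our results hold for all $\nu>0$, all $N$, $R$ and $\ell$, and any flux through the cylinder. *Throughout, $C$ and $c$ are positive constants that depend only on $\nu$.*

The Sutherland states are labelled by pseudomomenta $\kappa=(\kappa_1,\dots,\kappa_N)$ with $\kappa_j-\kappa_{j+1}-\nu\in\{0,1,2,\dots\}$, and have energies $\ell^2|\kappa|^2/2R^2$. Let $E^S_n$ be these energies and $E_n$ the eigenvalues of $H_e$, both in increasing order and with multiplicity. Our main result is
$$|E_n-E_n^S|\le C\,N\,e^{-c\,\ell^2/R^2}\qquad\text{for all } n .\tag{2}$$
The equivalence of [1] is the limit $\ell/R\to\infty$ at fixed $N$. The bound is uniform in the excitation energy, and it remains valid for $R\gg\ell$, where the anyons form a two-dimensional fluid.

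Up to a constant, $H_e$ is a parabolic well projected on the anyon states, and other potentials can be treated as well. Let $W(x_1,\dots,x_N)$ be a symmetric $C^2$ function of the axial coordinates. Assume that it tends to $+\infty$ at infinity and that its Hessian has operator norm at most $M$. Let $E_n[W]$ be the eigenvalues of the projected $W$, and let $W_n$ be the numbers $W(a\kappa)$ in increasing order. Then
$$|E_n[W]-W_n|\le C\,M\,N\ell^2\qquad\text{for all } n .\tag{3}$$
Thus at every radius the anyons behave as classical particles at the positions $a\kappa_j$.

Finally we relate the wave functions. Let $\Psi_\kappa$ be the analytic continuations of the Sutherland eigenfunctions, normalized as in (23) below. Then
$$e^{-NI}\sum_\kappa|c_\kappa|^2\le\Big\|\sum_\kappa c_\kappa\Psi_\kappa\Big\|^2\le e^{NI}\sum_\kappa|c_\kappa|^2,\qquad I\le Ce^{-c\,\ell^2/R^2}\log\Big(2+\frac{R^2}{\ell^2}\Big).\tag{4}$$

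Section 2 fixes the definitions. In section 3 we show that a change of the magnetic field is almost compensated by imaginary time evolution with the Sutherland Hamiltonian, and we derive (4). In section 4 we combine this with a convexity argument to prove (3) and (2). Section 5 shows in what sense the errors are optimal and gives some physical consequences.

## 2 Anyons on a cylinder with constant $B$ field

### 2.1 Wave functions

We take $R$ as the unit of length and put $t=\ell^2/R^2$, so that $\ell^2=a=t$. The coordinates are $z_j=x_j+iy_j$ with $y_j$ modulo $2\pi$, and $\partial_j=\partial/\partial z_j$. The Gaussian
$$\Gamma_t(x)=(\pi t)^{-N/2}e^{-|x|^2/t},\qquad x\in\mathbb R^N,$$
obeys $\partial_t\Gamma_t=\frac14\nabla^2\Gamma_t$. The lowest Landau level states of [1] are $\Psi=F\,\Gamma_t^{1/2}$, with
$$F=\Delta^\nu\,e^{\alpha\sum_j z_j}f(e^{z_1},\dots,e^{z_N}),\qquad \Delta=\prod_{j<k}2\sinh\frac{z_j-z_k}2 .\tag{5}$$
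Here $f$ is a symmetric Laurent polynomial, and the real number $\alpha$ fixes the flux through the cylinder. The space $\mathcal D$ of these $F$ does not depend on $t$. The Hilbert space is its completion in the norm
$$\|F\|_t^2=\int dx\,\Gamma_t(x)\,G_F(x),\qquad G_F(x)=\int\frac{d^Ny}{(2\pi)^N}\,|F(x+iy)|^2 .\tag{6}$$

For $F\ne0$ the function $G_F$ is positive and grows at most exponentially. Moreover, *$\log G_F$ is convex*. This is Hardy's convexity theorem: $\log|F|^2$ is plurisubharmonic, an average of functions with plurisubharmonic logarithm has the same property, and a plurisubharmonic function of $x$ alone is convex.

Projected operators are defined by their quadratic forms on $\mathcal D$, so that
$$E_n[W]=\inf_{V\subset\mathcal D,\ \dim V=n}\ \max_{0\ne F\in V}\langle W\rangle_F .\tag{7}$$
By (3) these numbers tend to infinity, so they make up the whole spectrum of the Friedrichs extension. Since $X_j=-it\,\partial/\partial y_j$, the form of $H_e$ is
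$$\langle H_e\rangle_F=\frac t2\sum_j\frac{\|\partial_jF\|_t^2}{\|F\|_t^2}=\frac t2\,\partial_t\log\|F\|_t^2=\frac{\langle|x|^2\rangle_F}{2t}-\frac N4 .\tag{8}$$
The second equality uses $\sum_j|\partial_jF|^2=\frac14(\nabla_x^2+\nabla_y^2)|F|^2$ and an integration by parts.

The derivatives of $|F|^2$ up to second order are locally integrable, the worst singularity being $|z_j-z_k|^{2\nu-2}$. Integrations by parts of this kind are therefore justified by replacing $|\sinh|^2$ with $|\sinh|^2+\delta$ and letting $\delta\to0$.

### 2.2 The Sutherland basis

Consider the holomorphic operator
$$H_S=\sum_j\partial_j^2-\nu(\nu-1)\,U,\qquad U=\sum_{j\ne k}K(z_j-z_k),\qquad K(z)=\frac1{4\sinh^2(z/2)} .\tag{9}$$
At $z=iy$ this is the Sutherland Hamiltonian on a circle.

We use the following standard facts [6,15]. For each integer vector $\lambda_1\ge\dots\ge\lambda_N$, let $P_\lambda$ be the Jack polynomial with parameter $1/\nu$, extended to negative $\lambda_N$ by a power of the product of the variables. It equals the symmetric monomial $m_\lambda$ plus monomials that are lower in dominance order. Let $F_\kappa$ be the function (5) with $f=P_\lambda$. Then
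$$H_SF_\kappa=|\kappa|^2F_\kappa,\qquad \kappa_j=\lambda_j+\alpha+\nu\Big(\frac{N+1}2-j\Big).\tag{10}$$
The $F_\kappa$ form a basis of $\mathcal D$, and their restrictions to $x=0$ are a complete orthogonal set of Sutherland eigenfunctions. For $\alpha=0$ the energies are
$$\frac t2|\kappa|^2=\frac t2\Big[\sum_j\lambda_j^2+\nu\sum_{j<k}(\lambda_j-\lambda_k)+\nu^2\frac{N(N^2-1)}{12}\Big],$$
which is the spectrum found in [1]. In general $H_S$ is not Hermitian with respect to (6).

## 3 Changing the magnetic field

### 3.1 General considerations

For free particles, a change of $t$ is compensated exactly by the heat flow. This underlies the Segal–Bargmann transform [16], and a similar idea is used in geometric quantization [17]. We now compute the error when the same is tried for anyons.

It will be important to center the Gaussian at an arbitrary point $b\in\mathbb R^N$. Write $\langle\cdot\rangle_{F,t,b}$ for the average with probability density proportional to $|F|^2\,\Gamma_t(x-b)$. Put $F(\tau)=e^{-\tau H_S/2}F$, which is a finite sum in the basis (10). We have
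$$\mathrm{Re}\,\big(\bar F\partial_j^2F\big)=\tfrac14\big(\partial_{x_j}^2-\partial_{y_j}^2\big)|F|^2 .$$
After an integration by parts, the kinetic term in $H_S$ therefore cancels the derivative of the Gaussian. What remains is the exact identity
$$\frac d{d\tau}\log\big(\Gamma_{s+\tau}*G_{F(\tau)}\big)(b)=\nu(\nu-1)\,\langle\mathrm{Re}\,U\rangle_{F(\tau),\,s+\tau,\,b}.\tag{11}$$

In the next two subsections we show that *there are constants $C_0,c_0>0$, depending only on $\nu$, such that for all $F$, $t$ and $b$*
$$|\nu(\nu-1)|\,\langle|U|\rangle_{F,t,b}\le N\,u(t),\qquad u(t)=C_0\,\frac{e^{-c_0t}}t .\tag{12}$$

### 3.2 One-particle estimates

We first turn the zeros of $F$ into bounds on how often particles come close. Related averaging arguments for Coulomb gases are found in [18].

Fix $j$, freeze the other coordinates, and regard $h(z)=|F|^2e^{-(x-b_j)^2/t}$ as a periodic function of $z=z_j\in\mathbb C$. Let $\mathcal Z$ be the set of points $z_k+2\pi i\mathbb Z$ with $k\ne j$, and let $d_j$ be the distance from $z_j$ to $\mathcal Z$. For any $z_0$, the function $\log h+|z-z_0|^2/2t$ is subharmonic, with a singularity $2\nu\log|z-\zeta|$ at each $\zeta\in\mathcal Z$. Jensen's formula and the concavity of the logarithm give, for every $L>0$,
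$$h(z)\,e^{2\nu S_L(z)}\le e^{L^2/2t}\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,h(z+Le^{i\vartheta}),\qquad S_L(z)=\sum_{\zeta\in\mathcal Z}\log^+\frac L{|z-\zeta|}.\tag{13}$$
Integrating over the cylinder, and then over the frozen coordinates, we get
$$\big\langle e^{2\nu S_L(z_j)}\big\rangle\le e^{L^2/2t}.\tag{14}$$

Next let $T_\rho(z)$ be the sum of $|z-\zeta|^{-2}$ over those $\zeta\in\mathcal Z$ with $|z-\zeta|<\rho$. We claim that
$$\langle T_\rho(z_j)\rangle\le\frac{400}{9\nu^2\rho^2}\,e^{25\rho^2/2t}\;\mathrm{Prob}(d_j<6\rho).\tag{15}$$
To see this, let $m(\zeta)$ be the number of points of $\mathcal Z$ within distance $\rho$ of $\zeta$, including $\zeta$ itself. If $|z-\zeta|<\rho$, all of them are within $2\rho$ of $z$, so
$$e^{-2\nu S_{4\rho}(z)}\le\big(|z-\zeta|/\rho\big)^{2\nu}\,4^{-\nu m(\zeta)} .$$
Average (13) over $4\rho\le L\le5\rho$ with weight $L\,dL$. Then multiply by $|z-\zeta|^{-2}$ and integrate over $z$. This gives
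$$\int_{|z-\zeta|<\rho}\frac{h(z)\,d^2z}{|z-\zeta|^2}\le\frac{e^{25\rho^2/2t}}{9\nu\rho^2}\,4^{-\nu m(\zeta)}\int_{|z'-\zeta|<6\rho}h(z')\,d^2z' .$$
Now sum over $\zeta$ modulo $2\pi i$. On the right, $h(z')$ is multiplied by the sum of $4^{-\nu m(\zeta)}$ over the points within $6\rho$ of $z'$, and this vanishes if there are none. The disc of radius $6\rho$ is covered by 400 squares of diameter less than $\rho$. A square containing $m$ points contributes at most $m4^{-\nu m}\le1/\nu$. This proves (15).

### 3.3 The pair potential

Put $v_0=\nu t/16\pi$ and $\beta=\nu^2t/16\pi^2$. Choose $t_0\ge1$, depending on $\nu$, such that $v_0\ge6$ and $\beta\ge1$ for $t\ge t_0$.

Consider first $t\le t_0$. A $1/z^2$ tail is not absolutely integrable in two dimensions, so we must use the cancellation between different directions. We do this by smearing the particles, as in Onsager's lemma [19]. If the discs $D_j$ with centers $z_j$ and radii $r_j\le1$ are disjoint on the cylinder, then
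$$|U|\le\frac N{12}+\sum_jr_j^{-2}.\tag{16}$$

To prove this, define a Lipschitz function on the cylinder by
$$w(z)=\sum_j\Big[\frac12\coth\frac{z-z_j}2+\mathbf 1_{D_j}(z)\Big(\frac{\bar z-\bar z_j}{r_j^2}-\frac1{z-z_j}\Big)\Big].$$
Then $\bar\partial w=\sum_jr_j^{-2}\mathbf 1_{D_j}$. Inside $D_j$ the function $\partial w$ is holomorphic. Since $K(z)=z^{-2}-\frac1{12}+O(z^2)$, its value at the center is $\frac1{12}-\sum_{k\ne j}K(z_j-z_k)$. By the mean value property,
$$\frac N{12}-U=\frac1\pi\int\bar\partial w\;\partial w\;d^2z .$$
The Jacobian $|\partial w|^2-|\bar\partial w|^2$ integrates to zero, because $w$ approaches constants exponentially at both ends of the cylinder. The Cauchy–Schwarz inequality therefore bounds the right side by $\frac1\pi\int|\bar\partial w|^2=\sum_jr_j^{-2}$, which proves (16).

Now take $\rho=\min(1,\sqrt t)$ and $r_j=\frac12\min(d_j,\rho)$. The discs are disjoint, and $r_j^{-2}\le4\rho^{-2}+4T_\rho(z_j)$. Hence (15) and (16) give $\langle|U|\rangle\le CN/t$ for $t\le t_0$.

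For $t\ge t_0$ no cancellation is needed. Let $N_j(v)$ be the number of $k\ne j$ with $|x_j-x_k|\le v$. If $v\ge\pi$, each such particle has at least $v/2\pi$ periodic images within distance $\sqrt2\,v$ of $z_j$. Each image contributes at least 1 to $S_{4v}$, so by (14)
$$\big\langle e^{\nu vN_j(v)/\pi}\big\rangle\le e^{8v^2/t}.\tag{17}$$
At $v=v_0$ this reads $\langle e^{\beta N_j(v_0)}\rangle\le e^{\beta/2}$. Since $m\le e^{\beta(m-1)}$ for integers $m\ge0$, we get $\langle N_j(v_0)\rangle\le e^{-\beta/2}$. For $v\ge v_0$, Jensen's inequality in (17) gives $\langle N_j(v)\rangle\le v/2v_0$. Therefore
$$\Big\langle\sum_{k\ne j}e^{-|x_j-x_k|}\Big\rangle=\int_0^\infty e^{-v}\langle N_j(v)\rangle\,dv\le e^{-\beta/2}+e^{-v_0}.\tag{18}$$
The form of $K$ shows that
$$\sum_{k\ne j}|K(z_j-z_k)|\le C\sum_{k\ne j}e^{-|x_j-x_k|}+C\,T_1(z_j).$$
By (15), $\langle T_1(z_j)\rangle\le C\langle N_j(v_0)\rangle$. Hence $\langle|U|\rangle\le CNe^{-ct}$ for $t\ge t_0$, which completes the proof of (12).

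### 3.4 Norms of the wave functions

From now on $A=e^{\pm B}A'$ means that $|\log(A/A')|\le B$. Integrating (11) and using (12), we obtain for all $b$
$$\big(\Gamma_{s+\tau}*G_{F(\tau)}\big)(b)=e^{\pm N\int_s^{s+\tau}u}\,\big(\Gamma_s*G_F\big)(b).\tag{19}$$

We now send $\tau$ to infinity. In the sector $x_1>\dots>x_N$ write $F_\kappa=e^{\kappa\cdot z}\chi_\kappa(z)$. The function $\chi_\kappa$ is $\prod_{j<k}(1-e^{z_k-z_j})^\nu$ times $e^{-\lambda\cdot z}P_\lambda$. By the triangularity of $P_\lambda$, the last factor is a polynomial in the variables $e^{z_{j+1}-z_j}$ with constant term 1. Thus $\chi_\kappa$ is bounded in the sector, and it tends to 1, uniformly in $y$, when all the gaps $x_j-x_{j+1}$ become large.

Completing the square gives
$$e^{-T(|\kappa|^2+|\kappa'|^2)/2}\,e^{(\kappa+\kappa')\cdot x}\,\Gamma_T(x-b)=e^{(\kappa+\kappa')\cdot b-T|\kappa-\kappa'|^2/4}\;\Gamma_T\Big(x-b-T\frac{\kappa+\kappa'}2\Big).$$
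For $\kappa\ne\kappa'$ the prefactor on the right vanishes as $T\to\infty$. For $\kappa=\kappa'$ the Gaussian has width $\sqrt T$ and is centered where all gaps are at least $\nu T-O(1)$, so $\chi_\kappa$ can be replaced by 1. The other sectors give the same result with $b$ permuted. Hence
$$\lim_{T\to\infty}e^{-T(|\kappa|^2+|\kappa'|^2)/2}\int\frac{d^Nx\,d^Ny}{(2\pi)^N}\,\bar F_\kappa F_{\kappa'}\,\Gamma_T(x-b)=\delta_{\kappa\kappa'}\sum_{\sigma\in S_N}e^{2\sigma\kappa\cdot b}.\tag{20}$$
Inserting this in (19), we find for $F=\sum c_\kappa F_\kappa$
$$(\Gamma_s*G_F)(b)=e^{\pm NI(s)}\sum_\kappa|c_\kappa|^2e^{s|\kappa|^2}\sum_{\sigma\in S_N}e^{2\sigma\kappa\cdot b},\tag{21}$$
where
$$I(s)=\int_s^\infty u\le Ce^{-c_0s}\log(2+1/s).\tag{22}$$

The case $s=t$, $b=0$ is the inequality (4) for the states
$$\Psi_\kappa=(N!)^{-1/2}\,e^{-t|\kappa|^2/2}\,F_\kappa\,\Gamma_t^{1/2}.\tag{23}$$
Let $J$ send the normalized Sutherland eigenfunction with label $\kappa$ to $\Psi_\kappa$. Then $J$ is an isomorphism between the two Hilbert spaces, with $\|J\|^2,\|J^{-1}\|^2\le e^{NI(t)}$. It carries each of the commuting Sutherland integrals of motion into its analytic continuation acting on $F$. It becomes unitary when $Ne^{-c_0t}\to0$. This supplies the relation between the wave functions that was asked for in [1].

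## 4 Dimensional reduction at finite radius

### 4.1 General discussion

Both (2) and (3) follow from bounds on expectation values. Let $O$ be $H_e$ or $W$, and let $\epsilon(\kappa)$ be $t|\kappa|^2/2$ or $W(t\kappa)$, respectively. Suppose that for every finite set $S$ of labels and every nonzero $F=\sum_{\kappa\in S}c_\kappa F_\kappa$,
$$\min_S\epsilon-\delta\le\langle O\rangle_F\le\max_S\epsilon+\delta .\tag{24}$$
Order the labels so that $\epsilon_1\le\epsilon_2\le\dots$. Taking for $V$ in (7) the span of the first $n$ basis functions gives $E_n\le\epsilon_n+\delta$. Conversely, any $n$-dimensional $V\subset\mathcal D$ contains a nonzero $F$ whose first $n-1$ coefficients vanish, so $E_n\ge\epsilon_n-\delta$. The same argument applies at fixed total momentum $\sum_j\kappa_j$.

A single use of (21) would cost a factor $I(t)$, which grows like $\log(R/\ell)$ on a thick cylinder. To avoid this we double $t$ step by step, and use convexity to make the errors form a geometric series.

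The tool is the following functional, whose change of variables is in the spirit of displacement convexity [20]. Let $G>0$ have at most exponential growth, and let $g\in C^2(\mathbb R^N)$ satisfy $\|\mathrm{Hess}\,g\|\le s$. Define
$$Z(G;s,g)=\Big(\frac s\pi\Big)^{N/2}\int d^Np\;G\big(sp+\tfrac12\nabla g(p)\big)\,e^{-s|p|^2+g(p)-p\cdot\nabla g(p)} .\tag{25}$$
It is linear and monotone in $G$, and $Z(G;s,0)=\int G\,\Gamma_s$. We need four more properties.

First, *if $\log G$ is convex, then $\log Z$ is convex in $g$*. The logarithm of the integrand is convex in $g$ for each $p$, so this is Hölder's inequality.

Second, *if $\log G$ is convex, then*
$$\log\frac{Z(G;s,g)}{Z(G;s,0)}\ge\langle g(x/s)\rangle-\frac N2 ,\tag{26}$$
where the average is taken with density proportional to $G\Gamma_s$. To see this, let $\mu(p)\propto G(sp)e^{-s|p|^2}$ be the same probability density in the variable $p=x/s$. Bound $\log G$ from below by its tangent plane at $sp$, and apply Jensen's inequality. The left side of (26) is then at least
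$$\Big\langle g+\nabla g\cdot\big(\tfrac12(\nabla\log G)(sp)-p\big)\Big\rangle=\Big\langle g+\frac{\nabla g\cdot\nabla\log\mu}{2s}\Big\rangle=\Big\langle g-\frac{\nabla^2g}{2s}\Big\rangle ,$$
and $|\nabla^2g|\le Ns$. The integration by parts is allowed because $G$ is convex and exponentially bounded, so that its gradient is exponentially bounded too.

For the last two properties put $\phi(p)=s|p|^2+g(p)$ and $b(p)=\frac12\nabla\phi(p)$. The integrand of (25) is then $G(b(p))\,e^{\phi(p)-2p\cdot b(p)}$. Since $s\le\mathrm{Hess}\,\phi\le3s$,
$$B(q,p):=\phi(q)-\phi(p)-2(q-p)\cdot b(p)\in\Big[\frac s2,\frac{3s}2\Big]|q-p|^2,\qquad|b(q)-b(p)|\in\Big[\frac s2,\frac{3s}2\Big]|q-p| .\tag{27}$$
For $G=e^{2\kappa\cdot x}$ the integrand is $e^{\phi(\kappa)-B(\kappa,p)}$. This gives the third property,
$$Z(e^{2\kappa\cdot x};s,g)=2^{\pm N}e^{s|\kappa|^2+g(\kappa)} .\tag{28}$$

The fourth property is that for every $\tau>0$
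$$Z(\Gamma_\tau*G;s,g)=3^{\pm N}Z(G;s+\tau,g).\tag{29}$$
To prove it, write out the convolution as an integral of $G(x)\Gamma_\tau(x-b(p))$ and substitute $x=\tau q+b(q)$. This is a diffeomorphism, being the gradient of a uniformly convex function. The exponent becomes
$$\phi(p)-2p\cdot b(p)-\frac{|x-b(p)|^2}\tau=\Big[-(s+\tau)|q|^2+g(q)-q\cdot\nabla g(q)\Big]-B(q,p)-\frac{|b(q)-b(p)|^2}\tau .$$
The bracket is the exponent in $Z(G;s+\tau,g)$, and $x=(s+\tau)q+\frac12\nabla g(q)$ is the corresponding argument of $G$.

By (27), the sum of the two subtracted terms lies between $\frac14$ and $\frac94$ times $(s+s^2/\tau)|q-p|^2$. The $p$ integral, including the prefactors $(s/\pi)^{N/2}(\pi\tau)^{-N/2}$, is therefore $(\pi(s+\tau))^{-N/2}$ times a number in $[(2/3)^N,2^N]$. The Jacobian of the substitution is $(s+\tau)^N$ times a number in $[2^{-N},(3/2)^N]$. Multiplying these gives (29).

### 4.2 The lattice model

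Fix a nonzero $F=\sum_{\kappa\in S}c_\kappa F_\kappa$. For $s\ge t$ let $G_s$ be the function (6) formed from $e^{-(s-t)H_S/2}F$. For symmetric $g$ with $\|\mathrm{Hess}\,g\|\le s/2$, define
$$\Phi(s,g)=\log Z(G_s;s,g)-\log Z(G_s;s,0).$$
Using (29), then (19), and then (29) again, we have
$$\begin{aligned}Z(G_s;s,g)&=3^{\pm N}\,Z(\Gamma_{s/2}*G_s;\,s/2,g)\\&=3^{\pm(1+C_0)N}\,Z(\Gamma_{3s/2}*G_{2s};\,s/2,g)\\&=3^{\pm(2+C_0)N}\,Z(G_{2s};\,2s,g).\end{aligned}$$
Here we used $\int_{s/2}^{3s/2}u\le C_0\log3$, which holds for every $s$. Apply this to $g$ and to $0$, and put $C_1=2(2+C_0)\log3$. Since $\Phi(2s,\cdot)$ is convex and vanishes at $0$,
$$\Phi(s,g)\le C_1N+\Phi(2s,g)\le C_1N+\tfrac12\Phi(2s,2g).\tag{30}$$
The pair $(2s,2g)$ again satisfies the condition on the Hessian. We can therefore iterate, and for every integer $m\ge0$
$$\Phi(t,g)\le2C_1N+2^{-m}\,\Phi(2^mt,2^mg).\tag{31}$$

The last term is estimated with (29), (21) and (28), in this order. For $s\ge t$ and any admissible symmetric $g$ they give
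$$Z(G_s;s,g)=6^{\pm N}e^{\pm NI(t/2)}\,N!\sum_{\kappa\in S}|c_\kappa|^2e^{t|\kappa|^2+g(\kappa)} .$$
Thus $\Phi(s,g)\le\max_Sg+2N\big(\log6+I(t/2)\big)$. In (31) this error is multiplied by $2^{-m}$, so it disappears as $m\to\infty$. Combining the result with (26), we arrive at
$$\langle g(x/t)\rangle_F\le\max_Sg+(2C_1+1)N\qquad\text{whenever }\|\mathrm{Hess}\,g\|\le t/2 .\tag{32}$$
The choices $g(p)=\pm W(tp)/2tM$ are admissible. They give (24) with $\delta=2(2C_1+1)MNt$, which in ordinary units is $CMN\ell^2$. This completes the proof of (3).

### 4.3 The Sutherland spectrum

For $t\le1$, the bound (2) follows from (8) and from (3) with $W=|x|^2/2t$ and $M=1/t$. It remains to obtain the exponential factor for $t\ge1$.

Keep $F$ fixed and consider
$$A(s)=\log\|F\|_s^2-\frac N2\log s=\log\Big[\pi^{-N/2}\int d^Np\;G_F(sp)\,e^{-s|p|^2}\Big].$$
The integrand is log-convex in $s$, so $A$ is convex. By (8), $tA'(t)=2\langle H_e\rangle_F-N/2$. By (21),
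$$\log\|F\|_s^2=\log\Big[N!\sum_{\kappa\in S}|c_\kappa|^2e^{s|\kappa|^2}\Big]\pm NI(s).$$
For $0<\eta\le\frac12$, convexity places $t\eta A'(t)$ between $A(t)-A(t-\eta t)$ and $A(t+\eta t)-A(t)$. Using $|\log(1\pm\eta)\mp\eta|\le\eta^2$, we obtain (24) for $O=H_e$ with
$$\delta=N\Big(\frac{I(t/2)}\eta+\frac\eta4\Big).\tag{33}$$
By (22), $I(t/2)\le Ce^{-c_0t/2}$ for $t\ge1$. The choice $\eta=\frac12e^{-c_0t/4}$ gives $\delta\le CNe^{-c_0t/4}$, which completes the proof of (2).

## 5 Size of the corrections and physical implications

We first ask whether the error in (2) is really there. Take $\alpha=0$ and use $F_0=\Delta^\nu$ as a trial state. It corresponds to the Sutherland ground state, for which $E_1^S=te_0/2$ with $e_0=\nu^2N(N^2-1)/12$.

For $N=\nu=2$ we have $F_0=e^{z_1-z_2}-2+e^{z_2-z_1}$ and $\|F_0\|_t^2=2e^{2t}+4$. By (8),
$$E_1\le E_1^S-\frac{2t}{e^{2t}+2}.\tag{34}$$
In this case the two spectra differ at every finite radius, and the difference decays no faster than exponentially in $\ell^2/R^2$.

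On thick cylinders the error is of order $N$. We show that *for $\nu>1$ and every $t_1>0$*,
$$\delta_*:=\sup_{N,\ t\le t_1}\frac{E_1^S-E_1}N\ge\frac{\nu-1}4 .\tag{35}$$
Put $D(t)=\log\|F_0\|_t^2-te_0-\log N!$. By (8) and the variational principle, $D'(t)\ge-2\delta_*N/t$ for $t\le t_1$. By (21), $D(t_1)\le NI(t_1)$. Hence, for large $N$,
$$D(N^{-2})\le4\delta_*N\log N+O(N).\tag{36}$$

For a lower bound at $t=N^{-2}$, take a band $|x|\le L/2$ with $L=\nu Nt$. Cut it along lines of constant $y$ into $N$ equal cells, whose diameter is $O(1/N)$. Restrict the norm integral to configurations with one particle in each cell, and apply Jensen's inequality.

The $y$ average of $\log|2\sinh(z/2)|$ is $|x|/2$, so its average over two independent points of the band is $L/6$. Its average over two points of the same cell is at most $-\log N+O(1)$. Therefore
$$\log\|F_0\|_t^2\ge\log N!+N\log(\nu t)-\frac N2\log(\pi t)-\frac{NL^2}{12t}+\frac{\nu N^2L}6+\nu N\log N-O(N).$$
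The two terms containing $L$ add up to $\nu^2N^3t/12\ge te_0$. Thus
$$D(N^{-2})\ge(\nu-1)N\log N-O(N).\tag{37}$$
Comparison with (36) proves (35). Since $R/\ell=N$ here, (37) also shows that for $\nu>1$ the logarithm in (4) cannot be removed.

Let us finally see what the bounds mean physically. On a thin cylinder, (2) determines each individual level as soon as $\ell^2/R^2\gg\log N$. On a thick cylinder the error exceeds the level spacing, but it is small compared with the total energy. A fluid of length $L$ in a well of curvature $M$ has an energy of order $NML^2$, so the relative error in (3) is of order $\ell^2/L^2$, whatever the circumference.

Because (3) holds for every $n$, the free energies of the anyons and of the lattice gas differ by at most $CMN\ell^2$ at every temperature where they are finite. For $W=\sum_jV(x_j)$ we have $M=\sup|V''|$, and the lattice gas is an ideal gas with exclusion parameter $\nu$ in the sense of Haldane and Wu [21]. For anyons this thermodynamics was derived with an isotropic harmonic well, where the spectrum is known exactly [22]. Here it follows for potentials with no exact solution. The case $n=1$ is a cylinder counterpart of the incompressibility estimates of [14], with a quantitative error.

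Our results concern the projected problem, and unlike [14] they require a potential that is constant around the cylinder. We have not optimized the constants, and they deteriorate as $\nu\to0$. The conjecture of [1] that relates anyons on a torus to a spin chain is not settled by this work.

## References

[1] E. Westerberg and T. H. Hansson, *Quantum mechanics on thin cylinders*, arXiv:cond-mat/9301018.

[2] J. M. Leinaas and J. Myrheim, Nuovo Cimento B 37 (1977) 1.

[3] T. H. Hansson, J. M. Leinaas and J. Myrheim, Nucl. Phys. B 384 (1992) 559.

[4] L. Brink, T. H. Hansson, S. Konstein and M. A. Vasiliev, Nucl. Phys. B 401 (1993) 591.

[5] S. Ouvry and A. P. Polychronakos, arXiv:1805.09899.

[6] B. Sutherland, Phys. Rev. A 4 (1971) 2019; Phys. Rev. A 5 (1972) 1372.

[7] E. H. Rezayi and F. D. M. Haldane, arXiv:cond-mat/9408089.

[8] E. J. Bergholtz and A. Karlhede, Phys. Rev. B 77 (2008) 155308.

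[9] H. Azuma and S. Iso, arXiv:hep-th/9312001.

[10] B. A. Bernevig and F. D. M. Haldane, Phys. Rev. Lett. 100 (2008) 246802.

[11] P. Soulé and Th. Jolicoeur, arXiv:1207.3267.

[12] S. Jansen, E. H. Lieb and R. Seiler, Commun. Math. Phys. 285 (2009) 503.

[13] S. Schraven and S. Warzel, arXiv:2601.12165.

[14] E. H. Lieb, N. Rougerie and J. Yngvason, arXiv:1701.09064; N. Rougerie and J. Yngvason, arXiv:1707.05059.

[15] R. P. Stanley, Adv. Math. 77 (1989) 76; P. J. Forrester, *Log-Gases and Random Matrices* (Princeton, 2010), chapters 11 and 12.

[16] B. C. Hall, J. Funct. Anal. 122 (1994) 103; M. B. Stenzel, J. Funct. Anal. 165 (1999) 44.

[17] N. J. Hitchin, Commun. Math. Phys. 131 (1990) 347.

[18] Y. Ameur, *Repulsion in low temperature β-ensembles*, Commun. Math. Phys. 359 (2018) 1079; E. Thoma, *Overcrowding and separation estimates for the Coulomb gas*, Commun. Pure Appl. Math. 77 (2024).

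[19] L. Onsager, J. Phys. Chem. 43 (1939) 189.

[20] R. J. McCann, Adv. Math. 128 (1997) 153.

[21] F. D. M. Haldane, Phys. Rev. Lett. 67 (1991) 937; Y.-S. Wu, Phys. Rev. Lett. 73 (1994) 922.

[22] A. Dasnières de Veigy and S. Ouvry, Phys. Rev. Lett. 72 (1994) 600.
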